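\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\dist}{dist}

\title{The Nirenberg problem for critical Dirac equations on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove non-perturbative existence theorems for
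\[
 D\psi=H(x)|\psi|^{\frac2{m-1}}\psi
\]
on the round sphere $\Sp^m$, $m\ge3$. If the critical points of $H>0$ are nondegenerate of order between $m-1$ and $m$, the index counting condition of Bahri and Coron gives a nontrivial solution, however large $\max H/\min H$ may be. The same holds for Morse functions on $\Sp^3$ under an explicit inequality on pairs of critical points. In every dimension, the restriction on the order can be replaced by an explicit pinching condition. We also remove the energy gap hypothesis from a recent existence theorem of Xu. The proofs use no information on the energies of excited solutions.
\end{abstract}
\maketitle

\section{Introduction}

Let $m\ge3$ and let $D$ be the Dirac operator of the unit round sphere $(\Sp^m,g_0)$. We ask for which positive functions $H$ the equation
\begin{equation}\label{eq:main}
 D\psi=H(x)|\psi|^{q-2}\psi\quad\text{on }\Sp^m,\qquad q=\frac{2m}{m-1},
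\end{equation}
has a nontrivial solution. This is the spinorial form of the Nirenberg problem. Some hypothesis is necessary, since the Kazdan-Warner identity of \cite{AHA} excludes $H=1+ax_{m+1}$ for $0<a<1$.

For $H$ sufficiently close to a constant, Isobe \cite{I13} and Isobe and Xu \cite{IX} obtained solutions from an index counting condition. Away from the constants, a concentrating sequence may carry any finite-energy solution of the equation with $H\equiv1$. Such a solution has energy at least
\[
 E_m=\frac1{2m}\Bigl(\frac m2\Bigr)^m\omega_m,\qquad \omega_m=\operatorname{vol}(\Sp^m),
\]
and those with energy $E_m$ were classified in \cite{BMW}. The remaining solutions, called excited, have not been classified for $m\ge3$. For this reason the existence theorem of Xu \cite{X24} was confined to dimension two. In \cite{X26}, Xu showed that an interval $(E_m,(1+\kappa_m)E_m)$ contains no solution energy. This extended the theorem to $m\ge3$, under a pinching condition involving the non-explicit constant $\kappa_m$. The blow-up analysis of Li and Tang \cite{LT} also takes place near the first energy threshold.

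We show that excited solutions do not affect the topology needed for existence, at any energy. Our hypotheses are those of the scalar theory \cite{BC,L95,SZ}. The first one concerns a positive $H\in C^1(\Sp^m)$.
\begin{itemize}
\item[(H1)] At each critical point $y$ there are normal coordinates and a number $\beta=\beta_y\in(1,m)$ such that
\[
 \nabla H(x)=\nabla Q_y(x)+o(|x|^{\beta-1}),\qquad Q_y(x)=\sum_{l=1}^ma_l|x_l|^\beta,
\]
where all $a_l\ne0$ and $\sum_la_l\ne0$.
\end{itemize}
Set
\[
 A_y=-\frac{\sum_la_l}{H(y)},\qquad \iota(y)=\#\{l:a_l>0\},\qquad \cC=\{y:A_y>0\}.
\]
The set $\cC$ is finite, contains the local maxima, and contains no local minimum. Write $\Delta=\operatorname{div}\nabla$. A Morse function with $\Delta H\ne0$ at its critical points satisfies (H1) with $\beta_y=2$ and $A_y=-\Delta H(y)/(2H(y))$. Its Morse index at $y$ is $m-\iota(y)$.
\begin{itemize}
\item[(H2)] There is no polynomial $\Pi$ with nonnegative integer coefficients such that
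\[
 \sum_{y\in\cC}t^{\iota(y)}=1+(1+t)\Pi(t).
\]
\end{itemize}
In particular, (H2) follows from the index counting condition $\sum_{\cC}(-1)^{\iota(y)}\ne1$. Our main result is the following, in which $|y-y'|$ is the distance in $\R^{m+1}$.

\begin{theorem}\label{thm:main}
Let $m\ge3$, let $H>0$ satisfy \textup{(H1)} and \textup{(H2)}, and suppose that $\beta_y\ge m-1$ for all $y\in\cC$. For distinct $y,y'\in\cC$ with $\beta_y=\beta_{y'}=m-1$, assume also that
\begin{equation}\label{eq:pair}
 |y-y'|^{m-1}\sqrt{A_yA_{y'}}<\frac{2^m\omega_{m-1}}{(m-1)\omega_m}.
\end{equation}
Then \eqref{eq:main} has a nontrivial solution.
\end{theorem}

The hypotheses involve only the germs of $H$ at its critical points. There is no assumption of symmetry, pinching or closeness to a constant. The theorem is the counterpart of Li's results for scalar curvature \cite{L95,L96}. In dimension three it applies to Morse functions.

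\begin{corollary}\label{cor:three}
Let $H\in C^2(\Sp^3)$ be a positive Morse function with $\Delta H\ne0$ at its critical points. Suppose that $\sum_{y\in\cC}(-1)^{\operatorname{ind}(H,y)}\ne-1$ and that
\[
 |y-y'|^4\,\frac{\Delta H(y)\,\Delta H(y')}{H(y)H(y')}<\frac{256}{\pi^2}
 \qquad\text{for all distinct }y,y'\in\cC.
\]
Then \eqref{eq:main} has a nontrivial solution.
\end{corollary}

For Morse functions in higher dimensions we obtain explicit pinching constants. Put
\[
 \Theta=(H_{\max}/H_{\min})^{m-1},\qquad E_H=E_mH_{\max}^{1-m}.
\]

\begin{theorem}\label{thm:pinch}
Let $H>0$ satisfy \textup{(H1)}. Then \eqref{eq:main} has a nontrivial solution in each of the following cases.
\begin{itemize}
\item[(i)] $m\ge3$, $\Theta^2\le2$, and \textup{(H2)} holds.
\item[(ii)] $m=4$ or $m\ge6$, $\Theta^2\le3/2$, $H$ is a Morse function, and $\cC$ has at least two points.
\end{itemize}
\end{theorem}

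The scalar models are due to Chen and Xu \cite{CX} and to Malchiodi and Mayer \cite{MM}. The example $1+ax_{m+1}$ shows that one point would not suffice in (ii).

We next return to the setting of \cite{X24,X26}. Let $\mathcal M=\{H=H_{\max}\}$. Condition $(\mathrm H^*)$ of those papers asks for a level $d$ with $\max\{2^{-1/(m-1)}H_{\max},H_{\min}\}<d<H_{\max}$ and the following properties. The set $\mathcal M$ is contractible in $\{H\ge d\}$, but not in a sufficiently small neighborhood of itself. No critical value lies in $(d,H_{\max})$, and the critical points at level $d$ are nondegenerate local minima.

\begin{theorem}\label{thm:xu}
Let $m\ge3$ and let $0<H\in C^2(\Sp^m)$ satisfy $(\mathrm H^*)$. Then \eqref{eq:main} has a solution with energy in $(E_H,E_md^{1-m})$.
\end{theorem}

This is \cite[Theorem 1.2]{X26} without the hypothesis $(H_{\max}/d)^{m-1}<1+\kappa_m$. We do not decide whether an excited solution can have energy below $2E_m$, which is also asked in \cite{X26}.

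Let $N=2^{\lfloor m/2\rfloor}$ be the complex rank of the spinor bundle. We use Morse theory for subcritical problems, as in Schoen and Zhang \cite{SZ}, but only in degrees below $2N$. This suffices because $2N\ge m+1$. An excited bubble produces $2N$ negative directions for the Hessian. So does a pair of ground-state bubbles whose interaction outweighs the effect of $H$. The second fact takes over the role of positivity in the scalar theory, since the interaction of two spinorial bubbles can have either sign.

The first fact is close to an eigenvalue comparison of Qiu, Shi and Wu \cite{QSW}. Using twistor spinors, they showed that a smooth non-round metric in $[g_0]$ with scalar curvature in $[0,m(m-1)]$ has at least $N$ Dirac eigenvalues in $(0,m/2)$. They dispense with the lower curvature bound when $m\not\equiv3\pmod4$. The metrics arising here may degenerate and have no lower curvature bound, so we give a separate argument. Our expansions follow the method of Bahri \cite{B}. The comparison of sublevel sets and the count of pairs in Theorem~\ref{thm:pinch}(ii) are adapted from \cite{MM}.

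Section~\ref{sec:prelim} fixes the notation and lists the results we quote. Section~\ref{sec:rigid} treats constant coefficients. Section~\ref{sec:blow} describes concentration at low Morse index, and Section~\ref{sec:exist} contains the proofs of the theorems.

\section{Notation and known results}\label{sec:prelim}

\subsection{The variational setting}

Let $\ip{\cdot}{\cdot}$ be the real $L^2$ pairing, and put $\hat q=2m/(m+1)$ and $\cH=H^{1/2}(\Sp^m,\Sigma\Sp^m)$. Dimensions and Morse indices are taken over $\R$. The operator $G=D^{-1}$ maps $L^{\hat q}$ continuously into $\cH\subset L^q$.

We use a Hilbert norm on $\cH$ and an orthogonal splitting $\cH=\cH^+\oplus\cH^-$ with $\ip{D\psi}{\psi}=\|\psi^+\|^2-\|\psi^-\|^2$. For Theorem~\ref{thm:xu} this is the spectral splitting on the sphere. Elsewhere we identify $\cH$ with $\dot H^{1/2}(\R^m,\mathbb C^N)$ by a stereographic projection and take the Euclidean spectral splitting. Translations and dilations then act unitarily and preserve $\cH^\pm$. Sections~\ref{sec:prelim} and~\ref{sec:rigid} apply to either choice.

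For $2<p\le q$, set
\[
 \tau=\frac{m-1}2(q-p),\qquad V_\psi=H|\psi|^{p-2},\qquad F(\psi)=V_\psi\psi,
\]
\[
 \cL(\psi)=\frac12\ip{D\psi}{\psi}-\frac1p\int H|\psi|^p,\qquad
 \fq_V(\phi)=\ip{D\phi}{\phi}-\int V|\phi|^2.
\]
The energy $\cL$ is of class $C^2$, and
\begin{equation}\label{eq:hessL}
 \cL''(\psi)[\phi]=\fq_{V_\psi}(\phi)-(p-2)\int V_\psi|\psi|^{-2}\bigl(\real(\psi,\phi)\bigr)^2.
\end{equation}
On the unit sphere $S^+$ of $\cH^+$, which is contractible, define
\[
 J(w)=\max\{\cL(tw+v):t>0,\ v\in\cH^-\}.
\]
We recall the standard properties of this reduction \cite{SW,X24}. The maximum point $\psi_w$ is the only critical point of the restriction of $\cL$ to this half-space. The map $w\mapsto\psi_w$ identifies the critical points of $J$ with the nontrivial solutions of $D\psi=F(\psi)$. For $p<q$, the functional $J$ satisfies the Palais-Smale condition.

The spinor $\psi_w$ is $\fq_{V_{\psi_w}}$-orthogonal to $\R w\oplus\cH^-$. By \eqref{eq:hessL}, $\cL''(\psi_w)$ is therefore negative definite on that space. Hence $J$ is $C^2$, and at a critical point
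\begin{equation}\label{eq:hessJ}
 J''(w)[\dot w]=\max_{\phi\in\R w\oplus\cH^-}\cL''(\psi_w)\bigl[\,\|\psi_w^+\|\dot w+\phi\,\bigr].
\end{equation}
This is a compact perturbation of a positive multiple of the identity. Its index is called the \emph{Morse index} of $\psi_w$. At other points \eqref{eq:hessJ} holds with an error $O(\|\cL'(\psi_w)\|\,\|\dot w\|^2)$.

Let $f\in C^2(S^+)$ satisfy the Palais-Smale condition and have Fredholm Hessians at its critical points. Passing a nondegenerate critical point attaches a cell whose dimension is the index \cite{C}. By \cite{MP}, the critical points in a bounded range of levels become nondegenerate after a $C^2$-small perturbation supported near them. Lower bounds for the index persist under this perturbation. In particular, we have the following.

\begin{lemma}\label{lem:morse}
If all critical points of $f$ with values in $[\ell,\ell']$ have index at least $2N$, then the pair $(\{f<\ell'\},\{f<\ell\})$ is $(2N-1)$-connected.
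\end{lemma}

\subsection{Ground-state bubbles}

For $s\in\mathbb C^N$, $x_0\in\R^m$ and $\ve>0$, put
\[
 U_s(x)=\frac{2^{(m-1)/2}(1-x)\cdot s}{(1+|x|^2)^{m/2}},\qquad
 U_{x_0,\ve,s}(x)=\ve^{-\frac{m-1}2}U_s\Bigl(\frac{x-x_0}\ve\Bigr).
\]
With $\rho=2\ve/(\ve^2+|x-x_0|^2)$ we have
\begin{equation}\label{eq:bubble}
 DU_{x_0,\ve,s}=\frac m2\rho\,U_{x_0,\ve,s},\qquad |U_{x_0,\ve,s}|=\rho^{\frac{m-1}2}|s|.
\end{equation}
Transported to the sphere, the spinors with $|s|=1$ form a conformally invariant manifold $\mathcal G$. We regard $(x_0,\ve)$ as a point of hyperbolic space $\mathbb H^{m+1}$ and call it the \emph{center}. The conformal group acts on centers by isometries.

Take $H\equiv1$ and $p=q$. The solutions with energy $E_m$ are exactly the elements of $(m/2)^{(m-1)/2}\mathcal G$ \cite[Theorem 1.2]{BMW}. At each of them the kernel of $\cL''$ is the tangent space to this manifold \cite[Proposition 5.1]{I13}. They also minimize $J$. Indeed, for $\psi=\psi_w$ the spinor $e=F(\psi)-D\psi$ annihilates $\R\psi\oplus\cH^-$, so
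\[
 \ip{F(\psi)}{GF(\psi)}=\ip{D\psi}{\psi}+\ip{e}{Ge}\ge\|\psi\|_q^q.
\]
The sharp Sobolev inequality $\frac m2\omega_m^{1/m}\ip{g}{Gg}\le\|g\|_{\hat q}^2$ (see \cite[Section 2]{X26}) then gives $J(w)\ge E_m$.

\section{Rigidity at low Morse index}\label{sec:rigid}

For $0\le V\in L^m$, let $n(V)$ be the number of eigenvalues greater than $1$ of the compact operator $V^{1/2}GV^{1/2}$ on $L^2$. Equivalently, it is the largest dimension of a space of spinors $g\in V^{1/2}L^2$ on which
\[
 \fq_V^*(g)=\ip{g}{Gg}-\int V^{-1}|g|^2
\]
is positive definite. It is conformally invariant and nondecreasing in $V$.

\begin{lemma}\label{lem:n}
\textup{(a)} If $V_j\to V$ almost everywhere, then $n(V)\le\liminf n(V_j)$.

\textup{(b)} A nontrivial solution of $D\psi=F(\psi)$ has Morse index at least $n(V_\psi)$.
\end{lemma}
\begin{proof}
The weights $\min\{V_j,V\}$ converge to $V$ in $L^m$, so the associated operators converge in norm. Together with monotonicity, this gives (a).

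For (b), let $V=V_\psi$ and $v\in\cH^-$. The inequality $\int V|\phi|^2\ge2\ip{g}{\phi}-\int V^{-1}|g|^2$ with $\phi=Gg+v$ yields
\[
 \fq_V(Gg+v+t\psi)=\fq_V(Gg+v)\le-\|v\|^2-\fq_V^*(g).
\]
Let $g$ range over a space on which $\fq_V^*$ is positive definite. By \eqref{eq:hessL}, $\cL''(\psi)[Gg+v+t\psi]<0$ unless $g$, $v$ and $t$ all vanish. Now apply \eqref{eq:hessJ}.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $2<p\le q$, and let $\psi\ne0$ solve $D\psi=|\psi|^{p-2}\psi$ with $n(|\psi|^{p-2})<2N$. If $p=q$, then $\psi$ has energy $E_m$. If $p<q$, then $\psi$ is a Killing spinor with $|\psi|^{p-2}=m/2$.
\end{proposition}
\begin{proof}
\step{Step 1: A scalar subsolution.}
This step is Hijazi's argument \cite{H}, as used in \cite{BMW}. The spinor $\psi$ is continuous \cite{I11}, and it is smooth away from its zeros. Put
\[
 V=|\psi|^{p-2},\qquad h=|\psi|^{\frac{m-2}{m-1}},\qquad L=-\Delta+\frac{m(m-2)}4.
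\]
On $\{h>0\}$ consider the metric $v^2g_0$ with $v=h^{2/(m-2)}$. There $\psi$ becomes a unit spinor $\hat\psi$ with $D\hat\psi=(V/v)\hat\psi$. By the Lichnerowicz formula, the scalar curvature equals $4(V/v)^2-4|\nabla\hat\psi|^2$, which is at most $4(1-\frac1m)(V/v)^2$. This means that $Lh\le\frac{m-2}mV^2h$ on $\{h>0\}$.

Compose $h$ with smooth convex functions that vanish near $0$, have slope in $[0,1]$ and tend to the identity. Passing to the limit shows that $h\in H^1$ and that
\[
 \nu=\frac{m-2}mV^2h-Lh
\]
is a nonnegative measure on the whole sphere.

\step{Step 2: The test spinors.}
The Killing spinors with $\nabla_X\xi=-\frac12X\cdot\xi$ form a space of dimension $2N$, and each has constant length. Take $|\xi|=1$. For a real function $a$,
\[
 D(a\xi)=\nabla a\cdot\xi+\frac m2a\xi,\qquad
 D\Bigl(\nabla a\cdot\xi+\frac{m-2}2a\xi\Bigr)=(La)\xi.
\]
Since $\real(X\cdot\xi,\xi)=0$, it follows that $\ip{a\xi}{G(a\xi)}=\frac{m-2}2\int aL^{-1}a$.

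Set $u=Vh=h^\gamma$, where $1<\gamma\le m/(m-2)$, with equality only for $p=q$. Let $g=D(u\xi)+Vu\xi$. Then
\begin{align*}
 \int V^{-1}|g|^2&=\gamma\int\nabla h\cdot\nabla u+\frac{m^2}4\int hu+m\int u^2+\int Vu^2,\\
 \ip{g}{Gg}&=\frac m2\int u^2+2\int Vu^2+\frac{m-2}2\int Vu\,L^{-1}(Vu).
\end{align*}
We have $Vu=\frac m{m-2}(Lh+\nu)$. Testing this identity with $u$ and with $L^{-1}(Vu)$ gives
\begin{align*}
 \int Vu^2&=\frac m{m-2}\Bigl(\int\nabla h\cdot\nabla u+\int u\,d\nu\Bigr)+\frac{m^2}4\int hu,\\
 \frac{m-2}2\int Vu\,L^{-1}(Vu)&=\frac m2\int u^2+\frac m2\int L^{-1}(Vu)\,d\nu.
\end{align*}
Consequently,
\begin{equation}\label{eq:identity}
 \fq_V^*(g)=\Bigl(\frac m{m-2}-\gamma\Bigr)\gamma\int V|\nabla h|^2
 +\int\Bigl(\frac m{m-2}u+\frac m2L^{-1}(Vu)\Bigr)d\nu.
\end{equation}

\step{Step 3: The equality case.}
The right side of \eqref{eq:identity} is nonnegative and independent of $\xi$, while $g$ is linear in $\xi$. Since $n(V)<2N$, the right side vanishes. As $L^{-1}(Vu)>0$ everywhere, we get $\nu=0$. In particular $h>0$.

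If $p=q$, the metric $V^2g_0$ has constant scalar curvature $4(m-1)/m$. By Obata's theorem \cite{O} it is round of radius $m/2$, so $\psi$ has energy $E_m$. If $p<q$, then $h$ is constant, and $\nu=0$ gives $V=m/2$. The eigenspinors for $m/2$ are the Killing spinors.
\end{proof}

\begin{corollary}\label{cor:sandwich}
Let $p<q$ and $\Theta_p=(H_{\max}/H_{\min})^{2/(p-2)}$. If $\{J<\ell\}$ is nonempty, there is a $(2N-2)$-connected set $X$ with $\{J<\ell\}\subset X\subset\{J<\Theta_p\ell\}$.
\end{corollary}
\begin{proof}
Let $J_1$ be the functional with coefficient $1$. By Lemma~\ref{lem:n} and Proposition~\ref{prop:rigid}, its critical points of index below $2N$ lie on a single level. This level is the minimum, because a minimizer exists. Since $S^+$ is contractible, Lemma~\ref{lem:morse} shows that every nonempty open sublevel set of $J_1$ is $(2N-2)$-connected. Scaling gives
\[
 H_{\max}^{-2/(p-2)}J_1\le J\le H_{\min}^{-2/(p-2)}J_1,
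\]
so we may take $X=\{J_1<H_{\max}^{2/(p-2)}\ell\}$.
\end{proof}

\section{Concentration at low Morse index}\label{sec:blow}

In this section $H$ satisfies (H1). All objects depend on a sequence $\tau\searrow0$, and we pass to subsequences without further mention.

\subsection{Sums of bubbles}

At $y\in\Sp^m$ we use the stereographic chart with $y=0$ and $g_0=\Omega^2|dx|^2$, where $\Omega=(1+|x|^2/4)^{-1}$. The expansion in (H1) holds in this chart with the same $Q_y$.

Fix points $y_1,\dots,y_k$, not necessarily distinct. In the chart at $y_i$, let
\[
 Y_i(s)=U_{x_i,\ve_i,s},\qquad B_i=\alpha_iY_i(s_i),\qquad \alpha_i>0,\quad|s_i|=1,
\]
and let $P_i$ be the center. Put $\beta_i=\beta_{y_i}$ if $y_i$ is critical and $\beta_i=1$ otherwise. Define
\[
 \sigma_i=\ve_i(\ve_i+|x_i|)^{\beta_i-1},\quad
 \eta_{ij}=e^{-\frac{m-1}2\dist(P_i,P_j)},\quad
 \eta=\max_{i\ne j}\eta_{ij},\quad
 \Lambda=\tau+\eta+\sum_i\sigma_i,
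\]
with $\eta=0$ if $k=1$. We call $B=\sum_iB_i$ a \emph{configuration} if $x_i$, $\ve_i$ and $\eta$ tend to zero, $\liminf\ve_i^\tau>0$, and
\begin{equation}\label{eq:amp}
 \frac2mH(x_i)\alpha_i^{p-2}\ve_i^\tau=1+O(\sigma_i+\tau).
\end{equation}
On the sphere we then have $|B_i|^{p-q}\asymp1$ and $DB_i=f_iB_i$ with $f_i\asymp|B_i|^{q-2}$.

The distance from $P_i$ to the center of $g_0$ is $\log(2/\ve_i)+o(1)$. The triangle inequality and the hyperbolic law of cosines therefore give
\begin{equation}\label{eq:eta}
 \eta_{ij}\ge c(\ve_i\ve_j)^{\frac{m-1}2},\qquad
 \eta_{ij}\sim\frac{(\ve_i\ve_j)^{(m-1)/2}}{|y_i-y_j|^{m-1}}\quad\text{if }y_i\ne y_j.
\end{equation}

The tangent space of $\alpha_i\mathcal G$ at $B_i$ is spanned by $Z_{i,0}=\ve_i\partial_{\ve_i}B_i$, by $Z_{i,l}=\ve_i\partial_{(x_i)_l}B_i$ for $1\le l\le m$, and by the derivatives in $s_i$ along unit vectors. Each of these spinors $Z$ satisfies $|Z|\le C|B_i|$ and $DZ=K_iZ$, where
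\[
 K_i\phi=f_i\Bigl(\phi+\frac2{m-1}\frac{\real(B_i,\phi)}{|B_i|^2}B_i\Bigr).
\]

Let $\mu$ be the probability measure $\omega_m^{-1}(2/(1+|\zeta|^2))^md\zeta$ on $\R^m$. For $0<\beta<m$, put $c_\beta=\int|\zeta_1|^\beta d\mu<\infty$. The density of $\zeta_1$ is proportional to $(1+t^2)^{-(m+1)/2}$, so the substitution $t\mapsto1/t$ gives $c_{m-1}=1$. Finally, set
\[
 M_{i,0}=\frac{\ve_i}{H(y_i)}\int\zeta\cdot\nabla H(x_i+\ve_i\zeta)\,d\mu,\qquad
 M_{i,l}=\frac{\ve_i}{H(y_i)}\int\partial_lH(x_i+\ve_i\zeta)\,d\mu.
\]

\begin{lemma}[One bubble]\label{lem:one}
Write $F(B_i)=(1+\vartheta_i)DB_i$. Then $\vartheta_i$ is uniformly bounded, $\int\vartheta_i^2|B_i|^q=o(\Lambda)$, and
\begin{equation}\label{eq:self}
 \ip{\vartheta_iDB_i}{Z_{i,l}}=\frac{m-1}4\omega_m\alpha_i^2(M_{i,l}+\tau\delta_{l0})+o(\Lambda),\qquad0\le l\le m.
\end{equation}
Moreover, $\sum_l|M_{i,l}|\asymp\sigma_i$. If $M_{i,l}=o(\sigma_i)$ for all $l\ge1$, then $y_i$ is critical and
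\begin{equation}\label{eq:centered}
 x_i=o(\ve_i),\qquad M_{i,0}\sim-\beta_ic_{\beta_i}A_{y_i}\ve_i^{\beta_i}.
\end{equation}
\end{lemma}
\begin{proof}
We omit the index $i$. At the point $x+\ve\zeta$, equations \eqref{eq:bubble} and \eqref{eq:amp} give
\[
 1+\vartheta=\bigl(1+O(\sigma+\tau)\bigr)\frac{H(x+\ve\zeta)}{H(x)}\Bigl(\Omega\,\frac{1+|\zeta|^2}2\Bigr)^\tau,
\]
where the first factor does not depend on $\zeta$. This is bounded, since $c\le\Omega(1+|\zeta|^2)\le C\ve^{-2}$. The estimate $|\nabla H(x')|\le C|x'|^{\beta-1}$ gives $|\vartheta|\le C(\sigma+\tau)(1+|\zeta|)^\beta$. For fixed $\zeta$,
\[
 \vartheta=\text{const}+\frac{H(x+\ve\zeta)-H(x)}{H(y)}+\tau\log(1+|\zeta|^2)+o(\sigma+\tau).
\]
Dominated convergence yields $\int\vartheta^2d\mu=o(\sigma+\tau)$. It also yields \eqref{eq:self}, because $\real(DB,Z_l)$ is $\frac{m-1}4\alpha^2$ times the corresponding derivative of $\rho^m$, and $\int\zeta\cdot\nabla\log(1+|\zeta|^2)\,d\mu=1$.

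If $y$ is regular or $|x|/\ve\to\infty$, then $\sigma^{-1}\ve\nabla H(x+\ve\zeta)$ converges to a nonzero constant vector. Hence $M_l/\sigma$ has a nonzero limit for some $l\ge1$. Otherwise $x/\ve\to t\in\R^m$, and $\ve^{1-\beta}\nabla H(x+\ve\zeta)\to\nabla Q_y(t+\zeta)$. The function $t_l\mapsto\int|t_l+\zeta_l|^\beta d\mu$ is smooth and even, with positive second derivative. Thus $M_l=o(\sigma)$ exactly when $t_l=0$. For $t=0$, Euler's identity gives \eqref{eq:centered}. Since $A_y\ne0$, we have $\sum_l|M_l|\asymp\sigma$ in all cases.
\end{proof}

At each point of the sphere, let $b$ and $b'$ be the largest and second largest of the numbers $|B_i|$. If $k=1$, put $b'=0$.

\begin{lemma}[Two bubbles]\label{lem:two}
We have $\int b^{q-1}b'=O(\eta)$, and $\int b^{q-a}b'^a=o(\eta)$ for $1<a\le q$. For $i\ne j$ there are unitary matrices $W_{ij}$ such that, uniformly for unit $s,s'$,
\begin{equation}\label{eq:inter}
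 \ip{DY_i(s)}{Y_j(s')}=2^{m-1}\omega_{m-1}\eta_{ij}\bigl(\real(s,W_{ij}s')+o(1)\bigr).
\end{equation}
If $\ve_i=O(\ve_j)$, then also
\begin{equation}\label{eq:interZ}
 \ip{DB_j}{Z_{i,l}}=\frac{m-1}2\delta_{l0}\ip{DB_j}{B_i}+o(\eta_{ij}).
\end{equation}
\end{lemma}
\begin{proof}
A conformal map takes $P_i$ to $(0,1)$ and $P_j$ to $(0,\lambda)$, where $\lambda^{-(m-1)/2}=\eta_{ij}$. It acts unitarily on the spinor parameters. The spinors $\eta_{ij}^{-1}U_{0,\lambda,s'}$ are uniformly bounded and converge locally uniformly to $2^{(m-1)/2}s'$.

For $a<q/2$ the function $|U_s|^{q-a}$ is integrable, so $\int|B_i|^{q-a}|B_j|^a\le C\eta_{ij}^a$. Since $b^{q-a}b'^a$ is nonincreasing in $a$, the first assertion follows. Formula \eqref{eq:inter} follows by dominated convergence from $\int_{\R^m}DU_s=2^{(m-1)/2}\omega_{m-1}s$.

Now let $\ve_i=O(\ve_j)$. Translate and dilate the chart at $y_i$ so that $P_i=(0,1)$. Then $P_j$ tends to the boundary point $\infty$. The remaining conformal map can thus be taken to be a rotation about $P_i$ that tends to the identity. It changes $DB_i$ and $DZ_{i,l}$ by $o(|B_i|^{q-1})$. Dominated convergence now gives \eqref{eq:interZ}, because $\int DU_{x_0,\ve,s}=\ve^{(m-1)/2}\int DU_s$.
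\end{proof}

\begin{lemma}\label{lem:exp}
We have $\|F(B)-DB\|_{\hat q}^2=o(\Lambda)$. Let $\psi=B+r$. If $\|r\|_q\to0$, then
\begin{equation}\label{eq:lin}
 \Bigl\|F'(\psi)-\sum_iK_i\Bigr\|_m\to0.
\end{equation}
If $\|r\|_q^2=o(\Lambda)$, then for each of the tangent vectors $Z$ at $B_i$ listed above,
\begin{equation}\label{eq:grad}
 -\cL'(\psi)Z=\ip{\vartheta_iDB_i}{Z}+\sum_{j\ne i}\ip{DB_j}{Z}+o(\Lambda),
\end{equation}
and for $i\ne j$,
\begin{equation}\label{eq:pot}
 \|(V_\psi-f_i)B_i\|_{\hat q}^2+\int|V_\psi-f_i-f_j|\,|B_i|\,|B_j|=o(\Lambda).
\end{equation}
\end{lemma}
\begin{proof}
Divide the sphere into sets $O_j$ on which $b=|B_j|$. On $O_j$ we have
\[
 \Bigl|F'(\psi)-\sum_iK_i\Bigr|\le C(b'+|r|)^{p-2}+C(|\vartheta_j|+\tau)b^{q-2}+Cb'^{q-2},
\]
which gives \eqref{eq:lin}.

Suppose that $\|r\|_q^2=o(\Lambda)$, and put $R=(|\vartheta_j|+\tau)b+b'+|r|$ on $O_j$. The two preceding lemmas and H\"older's inequality give
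\begin{equation}\label{eq:errors}
 \int\bigl(b^{q-2}R^2+b\,b'^{q-1}\bigr)=o(\Lambda),\qquad\|b^{q-2}R\|_{\hat q}^2=o(\Lambda).
\end{equation}
Since $2<p\le3$, on $O_j$ we have
\[
 |V_\psi-f_j|\le Cb^{q-3}R,\qquad|F(\psi)-F(B_j)-K_j(\psi-B_j)|\le Cb^{q-3}R^2.
\]
In particular $|F(\psi)-DB_j|\le C(b^{q-2}R+b^{q-3}R^2)$ there. For $r=0$ we have $R\le Cb$, and the first assertion follows.

Because $DZ=K_iZ$, the error in \eqref{eq:grad} is the integral of
\[
 \real\Bigl(F(\psi)-F(B_i)-K_i(\psi-B_i)-\sum_{j\ne i}DB_j,\ Z\Bigr).
\]
On $O_i$ we use $|Z|\le Cb$. On $O_j$ with $j\ne i$ we use $|Z|\le Cb'\le C\min\{b,R\}$ and $|K_i|\le Cb'^{q-2}$. In both cases the integrand is bounded by $C(b^{q-2}R^2+b\,b'^{q-1})$. The same case distinction gives this bound for $|V_\psi-f_i-f_j||B_i||B_j|$, and it gives $|V_\psi-f_i||B_i|\le Cb^{q-2}R$. We conclude by \eqref{eq:errors}.
\end{proof}

\subsection{Sequences of solutions}

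\begin{proposition}\label{prop:decomp}
Let $\psi\rightharpoonup0$ be a sequence of nontrivial solutions of $D\psi=F(\psi)$ with bounded energies and $n(V_\psi)<2N$. Then $\psi=B+r$ for a configuration $B$, with $\|r\|^2=o(\Lambda)$. With $\lambda_i=\lim\ve_i^\tau\in(0,1]$, we have
\begin{equation}\label{eq:energy}
 \lim\cL(\psi)=E_m\sum_{i=1}^k\bigl(\lambda_iH(y_i)\bigr)^{1-m}\ge kE_H.
\end{equation}
\end{proposition}
\begin{proof}
\step{Step 1: The profiles.}
The equation and the energy bound give $\|\psi\|\le C$ and $\|\psi\|_q\ge c$. We apply the profile decomposition in $\dot H^{1/2}(\R^m)$ \cite{G}. It produces nonzero weak limits $\varphi_i$ of translates and dilates of $\psi$, with mutually divergent centers and $\sum\|\varphi_i\|^2<\infty$. The remainder becomes small in $L^q$ as the profiles are subtracted.

Since $\psi\rightharpoonup0$, each center tends to a point $y_i\in\Sp^m$. After a rotation of the profile, we may rescale in the chart at $y_i$. In the limit,
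\[
 D\varphi_i=\lambda_iH(y_i)|\varphi_i|^{q-2}\varphi_i.
\]
Hence $\lambda_i>0$ and $\|\varphi_i\|\ge c$, so the number of profiles is finite. Lemma~\ref{lem:n}(a) and Proposition~\ref{prop:rigid} show that each $\varphi_i$ is a multiple of an element of $\mathcal G$. Thus $\psi=B+r$ with $\|r\|_q\to0$, where we choose $\alpha_i$ so that the left side of \eqref{eq:amp} equals $1$.

\step{Step 2: The remainder.}
The form $\ip{Z}{DZ}=\ip{Z}{K_iZ}$ is positive definite on the tangent space at $B_i$. The pairings between different bubbles tend to zero, as do the derivatives of $\alpha_i$ in the rescaled parameters. By the inverse function theorem, an $o(1)$ change of these parameters arranges that $\ip{r}{K_iZ}=0$ for all $i$ and all $Z$ tangent at $B_i$. By Lemma~\ref{lem:exp},
\begin{equation}\label{eq:rem}
 \Bigl\|Dr-\sum_iK_ir\Bigr\|_{\hat q}=o(\|r\|_q)+o(\Lambda^{1/2}).
\end{equation}

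Suppose that $\|r\|_q^2\ge c\Lambda$. Then $v=r/\|r\|_q$ satisfies $v=\sum_iGK_iv+o(1)$ in $L^q$. Rescale at the $i$-th bubble. For $j\ne i$, the term $K_jv$ then tends weakly to zero. The weak limit of $v$ therefore solves the linearized equation, and it is a tangent vector by nondegeneracy. The orthogonality conditions force it to vanish. The rescaled operators $GK_i$ converge in norm to a compact operator on $L^q$, so $\|GK_iv\|_q\to0$. This holds for every $i$, contradicting $\|v\|_q=1$.

Hence $\|r\|_q^2=o(\Lambda)$, and \eqref{eq:rem} gives $\|r\|^2=o(\Lambda)$. Finally, \eqref{eq:energy} follows from $\cL(\psi)=(\frac12-\frac1p)\ip{D\psi}{\psi}$ and \eqref{eq:amp}.
\end{proof}

For $y\in\cC$ and $\beta=\beta_y$, define the scale $\ve_y$ by
\[
 \beta c_\beta A_y\ve_y^\beta=\tau.
\]

\begin{proposition}\label{prop:location}
In Proposition~\ref{prop:decomp}, assume one of the following:
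\begin{itemize}
\item[(a)] $k=1$;
\item[(b)] $\beta_y\ge m-1$ on $\cC$, and \eqref{eq:pair} holds as in Theorem~\ref{thm:main};
\item[(c)] $m\ge4$, and $\beta_y=2$ at all critical points.
\end{itemize}
Then the $y_i$ are distinct points of $\cC$, $x_i=o(\ve_i)$, $\ve_i\sim\ve_{y_i}$ and $\lambda_i=1$. In case \textup{(b)} we have $k=1$.
\end{proposition}
\begin{proof}
Equations \eqref{eq:self} and \eqref{eq:grad} give
\begin{equation}\label{eq:balance}
 \frac{m-1}4\omega_m\alpha_i^2(M_{i,l}+\tau\delta_{l0})+\sum_{j\ne i}\ip{DB_j}{Z_{i,l}}=o(\Lambda).
\end{equation}
The sum is $O(\eta)$, and $\sum_l|M_{i,l}|\asymp\sigma_i$. Hence $\Lambda\asymp\tau+\eta$.

\step{Step 1: Weak interaction.}
Suppose that $\eta=o(\tau)$, which includes case (a). Then $M_{i,0}\sim-\tau$ and $M_{i,l}=o(\tau)$ for $l\ge1$. Lemma~\ref{lem:one} gives $y_i\in\cC$, $x_i=o(\ve_i)$ and $\ve_i\sim\ve_{y_i}$. In particular $\lambda_i=1$. The points $y_i$ are distinct because the centers diverge from each other. In case (b) we have $\ve_i^{m-1}\ge c\tau$, so \eqref{eq:eta} would give $\eta\ge c\tau$ if $k\ge2$.

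It remains to exclude $\tau=O(\eta)$, which we assume from now on. Thus $\Lambda\asymp\eta$. Call two bubbles \emph{linked} if $\lim\eta_{ij}/\eta>0$. Among the bubbles linked to some other bubble, let $B_2$ have the smallest scale. Let $B_1$ be linked to $B_2$.

\step{Step 2: The index bound.}
Write $V=V_\psi$ and $d_i=\alpha_i^{-2}\fq_V(B_i)$. By \eqref{eq:bubble} and \eqref{eq:pot},
\[
 \fq_V(Y_i(s))=d_i|s|^2,\qquad
 \fq_V(Y_i(s),Y_j(s'))=-\ip{DY_i(s)}{Y_j(s')}+o(\eta)
\]
for $i\ne j$ and unit $s,s'$. Also $\fq_V(r,B_i)=\ip{r}{(f_i-V)B_i}=o(\eta)$. The equation $\fq_V(\psi,B_i)=0$ therefore gives
\begin{equation}\label{eq:d}
 \alpha_i^2d_i=\sum_{j\ne i}\ip{DB_j}{B_i}+o(\eta)=O(\eta).
\end{equation}

Put $I=2^{m-1}\omega_{m-1}\eta_{12}$. For fixed real $u_1,u_2$ and unit $s$, let $Y=u_1Y_1(W_{12}s)+u_2Y_2(s)$ and $e=(V-D)Y$. Expanding $VY=DY+e$ and using \eqref{eq:inter} and \eqref{eq:pot}, we find
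\[
 \fq_V^*(VY)=-\fq_V(Y)+\ip{e}{Ge}=-(d_1u_1^2-2Iu_1u_2+d_2u_2^2)+o(\eta),
\]
uniformly in $s$. The parameter $s$ ranges over a space of dimension $2N$, while $n(V)<2N$. So the quadratic form in parentheses, divided by $\eta$, has a positive semidefinite limit. Thus
\begin{equation}\label{eq:psd}
 d_1\ge c\eta,\qquad d_2\ge c\eta,\qquad d_1d_2\ge(1-o(1))I^2.
\end{equation}

\step{Step 3: The smallest linked bubble.}
Let $i\in\{1,2\}$ satisfy $\ve_i=O(\ve_2)$. Formula \eqref{eq:interZ} applies to every $B_j$ linked to $B_i$, and the other bubbles contribute $o(\eta)$. Hence \eqref{eq:balance} and \eqref{eq:d} give
\[
 M_{i,l}=o(\eta)\quad(l\ge1),\qquad d_i=-\frac{\omega_m}2(M_{i,0}+\tau)+o(\eta).
\]
By \eqref{eq:psd}, $-M_{i,0}\ge c\eta$. Lemma~\ref{lem:one} now yields
\begin{equation}\label{eq:small}
 y_i\in\cC,\quad x_i=o(\ve_i),\quad\ve_i^{\beta_i}\asymp\eta,\quad
 d_i\le(1+o(1))\frac{\omega_m}2\beta_ic_{\beta_i}A_{y_i}\ve_i^{\beta_i}.
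\end{equation}
In particular, \eqref{eq:small} holds for $i=2$.

In case (b), we obtain $c(\ve_1\ve_2)^{(m-1)/2}\le\eta\le C\ve_2^{\beta_2}$ with $\ve_1\ge\ve_2$ and $\beta_2\ge m-1$. This forces $\beta_2=m-1$ and $\ve_1\asymp\ve_2$. Then \eqref{eq:small} holds for $i=1$ as well, and $\beta_1=m-1$. The centers diverge from each other, so $y_1\ne y_2$. Inserting \eqref{eq:eta} and \eqref{eq:small} into \eqref{eq:psd} gives
\[
 \frac{\omega_m}2(m-1)\sqrt{A_{y_1}A_{y_2}}\ge\frac{2^{m-1}\omega_{m-1}}{|y_1-y_2|^{m-1}},
\]
which contradicts \eqref{eq:pair}.

In case (c), we have $\sigma_1\le C\eta\le C\ve_2^2$ and $\ve_1\ge\ve_2$. Hence $y_1$ is critical, $\ve_1\asymp\ve_2$ and $x_1=O(\ve_1)$. Again $y_1\ne y_2$. Then \eqref{eq:eta} gives $\eta\asymp\ve_2^{m-1}=o(\ve_2^2)$, which contradicts \eqref{eq:small}.
\end{proof}

\section{Existence of solutions}\label{sec:exist}

\subsection{The topology of the concentrating solutions}

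Let $H$ satisfy (H1), and let $S=\{y_1,\dots,y_k\}\subset\cC$. Assume that $k=1$ or that case (c) of Proposition~\ref{prop:location} holds. Put $E_S=E_m\sum_iH(y_i)^{1-m}$.

Let $t=(t_i,u_i)_{i\le k}$ range over the closed unit ball $\mathbb B$ of $(\R^m\times\R)^k$, and let $s\in(\Sp^{2N-1})^k$. For $z=(t,s)$, let $B_z$ be the sum of the bubbles with
\[
 x_i=\ve_{y_i}t_i,\qquad\ve_i=\ve_{y_i}e^{u_i},\qquad\frac2mH(y_i)\alpha_i^{p-2}\ve_{y_i}^\tau=1.
\]
As $\tau\to0$, these are configurations with $\Lambda\asymp\tau$ and $\eta=o(\tau)$, uniformly in $z$. Set $\theta(z)=B_z^+/\|B_z^+\|$.

\begin{proposition}\label{prop:local}
For small fixed $\delta>0$ and all small $\tau$, the map $\theta$ is an embedding, and its normal discs of radius $\delta$ form a tube $\cU_S\subset S^+$. There is a $C^2$ function $\widetilde J=J+o(1)$, equal to $J$ outside $\cU_S$, whose critical set in $\cU_S$ is a nondegenerate critical manifold diffeomorphic to $(\Sp^{2N-1})^k$. This manifold has level $E_S+o(1)$ and index
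\[
 k-1+\sum_{y\in S}\iota(y).
\]
The function $\widetilde J$ satisfies the Palais-Smale condition and has Fredholm Hessians at its critical points.
\end{proposition}
\begin{proof}
\step{Step 1: The normal directions.}
Consider first one bubble for the constant coefficient $H(y_i)$ and $p=q$. It is the unique maximum point on its half-space, and the maximum is nondegenerate. Hence the bubble manifold embeds into $S^+$. Maximizing the Hessian over $\cH^-$ gives a Fredholm form on $\cH^+$. By Section~\ref{sec:prelim}, its kernel is the projection of the tangent space, its index is one, and it is negative on $B_i^+$.

Let $T_i$ be a translation and dilation of the fixed Euclidean chart such that $T_i^{-1}B_i$ stays in a compact set. The $T_i$ are unitary and preserve the splitting, and $T_i^{-1}T_j\rightharpoonup0$ for $i\ne j$. It follows that $\theta$ is uniformly bi-Lipschitz, with uniform bounds on the derivatives of each order. This gives the tube.

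By \eqref{eq:lin}, $\cL''(B_z)=D-\sum_iK_i+o(1)$. Approximate each compact form $T_i^{-1}K_iT_i$ by one carried on a finite-dimensional space that respects the splitting. The images of these spaces under the $T_i$ are asymptotically orthogonal. After maximizing over $\cH^-$, we therefore obtain, up to $o(1)$, the orthogonal sum of the $k$ forms above. Maximizing also over $\R B_z^+$ removes one negative direction. By \eqref{eq:hessJ}, the Hessian of $J$ on the normal spaces is uniformly invertible, with index $k-1$.

The Hessians are equicontinuous near the image of $\theta$, and $\|\cL'(B_z)\|^2=o(\tau)$ by Lemma~\ref{lem:exp}. We apply the implicit function theorem on the half-spaces and then on the normal discs. It shows that $J$ has exactly one critical point $w(z)$ on the disc at $\theta(z)$, that $w$ is $C^1$, and that
\[
 \|\psi_{w(z)}-B_z\|^2=o(\tau).
\]
The gradient along the disc is bounded below by a fixed multiple of the distance to $w(z)$. The function $\Phi(z)=J(w(z))$ is $C^2$, since its first derivative is a partial derivative of $J$ evaluated along $w$.

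\step{Step 2: The reduced function.}
Let $\psi=\psi_{w(z)}$. The functional $\cL'(\psi)$ vanishes on $\R w(z)\oplus\cH^-$ and on the tangent space of the disc. By \eqref{eq:grad}, it is $O(\tau)$ on the vectors $\partial_zB_z$. These spaces are uniformly complementary, so $\|\cL'(\psi)\|=O(\tau)$. Consequently,
\[
 \partial_z\Phi=\cL'(\psi)\partial_zB_z+o(\tau).
\]
For a variation $Z$ of $s_i$, the function $\real(DB_i,Z)$ vanishes identically, so $\partial_s\Phi=o(\tau)$. The other derivatives are given by \eqref{eq:self}. Thus there is a constant $c_\tau=E_S+o(1)$ such that $\tau^{-1}(\Phi-c_\tau)$ converges in $C^1$ to
\[
 \Phi_0(t)=-\sum_i\gamma_i\Bigl(u_i+\frac{\int Q_{y_i}(t_i+e^{u_i}\zeta)\,d\mu}{\beta_ic_{\beta_i}A_{y_i}H(y_i)}\Bigr),
 \qquad\gamma_i=\frac{m-1}4\omega_m\lim\alpha_i^2.
\]

As in Lemma~\ref{lem:one}, a critical point of $\Phi_0$ has all $t_i=0$. There the $i$-th term equals $\gamma_i(e^{\beta_iu_i}/\beta_i-u_i)$. Hence $t=0$ is the only critical point. Its Hessian is diagonal and invertible, with one negative entry for each positive coefficient $a_l$. Its index is therefore $\sum_i\iota(y_i)$.

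\step{Step 3: The modification.}
Let $\chi(t)$ be a cutoff equal to $1$ near $0$ and to $0$ near $\partial\mathbb B$. Let $\chi_1$ be a cutoff in the normal distance, equal to $1$ up to $\delta/2$ and to $0$ near $\delta$. On the disc at $\theta(z)$, define
\[
 \widetilde J=J+\chi_1\,\chi(t)\bigl(c_\tau+\tau\Phi_0(t)-\Phi(z)\bigr).
\]
The added term is $o(\tau)$ in $C^1$ and is constant on the inner half of each disc. So $w(z)$ is still the only critical point on the disc, and the gradient bound of Step~1 persists. This gives the Palais-Smale and Fredholm properties.

The new reduced function is $c_\tau+\tau\Phi_0+o(\tau)$ in $C^1$, and it equals $c_\tau+\tau\Phi_0$ near $t=0$. Its critical set is therefore $\{t=0\}$. Adding the normal index $k-1$ completes the proof.
\end{proof}

Near the critical manifold we add a small height function on each factor $\Sp^{2N-1}$. The manifold then contributes one cell of dimension $k-1+\sum_S\iota(y)$. Its other cells have dimensions larger by at least $2N-1$. If $k=1$ and $\iota(y)=0$, the manifold is a sphere of local minima. It then starts a new component of the sublevel set, and its cell of dimension $2N-1$ is a cycle.

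\subsection{Morse relations in low degrees}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:pinch}]
Suppose that \eqref{eq:main} has no nontrivial solution. Every sequence of subcritical solutions with $\tau\to0$ and bounded energies is bounded in $\cH$, and so it tends weakly to zero. If the Morse indices are below $2N$, Proposition~\ref{prop:decomp} applies by Lemma~\ref{lem:n}(b). We use homology with coefficients in $\mathbb Z_2$.

\step{Step 1: Single bubbles.}
Let $E_*=\max_{y\in\cC}E_{\{y\}}$. Since $\cC$ contains no minimum of $H$, we have $E_*<\Theta E_H$. Choose $\ell_1>E_*$ and $\ell_1'>\Theta\ell_1$. Under the hypotheses of Theorem~\ref{thm:pinch} we have $\Theta^2\le2$, and we also arrange that $\ell_1'<2E_H$.

Consider critical points of $J$ with index below $2N$ and level at most $\ell_1'$. For Theorem~\ref{thm:main}, case (b) of Proposition~\ref{prop:location} applies to them. For Theorem~\ref{thm:pinch}, case (a) applies by \eqref{eq:energy}. Hence, for small $\tau$, they all lie in the tubes $\cU_{\{y\}}$, $y\in\cC$. These tubes are disjoint for small $\delta$.

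Modify $J$ in each tube as above, and make the remaining critical points with level at most $\ell_1'$ nondegenerate. Call the resulting function $f=J+o(1)$. After a slight change we may assume that $\ell_1$ is a regular value. Put $X_1=\{f<\ell_1\}$.

Since $\Theta_p\to\Theta$, Corollary~\ref{cor:sandwich} shows that the inclusion $X_1\subset\{f<\ell_1'\}$ induces zero on reduced homology in degrees at most $2N-2$. By Lemma~\ref{lem:morse}, it is injective in these degrees. Hence
\begin{equation}\label{eq:acyclic}
 \widetilde H_j(X_1)=0\qquad\text{for }j\le2N-2.
\end{equation}

The space $X_1$ has one cell of dimension $\iota(y)\le m-1\le2N-2$ for each $y\in\cC$. Its cells of dimension $2N-1$ are cycles, and all other cells have dimension at least $2N$. By \eqref{eq:acyclic}, the cells of the first kind form a chain complex with the homology of a point. Taking the ranks of its boundary maps as the coefficients of $\Pi$, we obtain
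\begin{equation}\label{eq:relation}
 \sum_{y\in\cC}t^{\iota(y)}=1+(1+t)\Pi(t).
\end{equation}
This contradicts (H2), and proves Theorem~\ref{thm:main} and Theorem~\ref{thm:pinch}(i).

\step{Step 2: Pairs of bubbles.}
Under the hypotheses of Theorem~\ref{thm:pinch}(ii) we have $m\le N$ and $2\Theta E_*<3E_H$. Choose $\ell_2>2E_*$ and $\ell_2'$ with $\Theta\ell_2<\ell_2'<3E_H$. By \eqref{eq:energy} and case (c) of Proposition~\ref{prop:location}, the critical points with index below $2N$ and level at most $\ell_2'$ lie in the tubes $\cU_S$ with $\#S\le2$.

We carry out the modification in all these tubes and make the other critical points up to level $\ell_2'$ nondegenerate. The argument of Step~1 gives \eqref{eq:acyclic} for both $X_1$ and $X_2=\{f<\ell_2\}$. Thus $H_j(X_2,X_1)=0$ for $j\le2N-2$.

For each pair $\{y,y'\}\subset\cC$ there is one relative cell of dimension
\[
 \iota(y)+\iota(y')+1\le2m-1\le2N-1.
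\]
All other relative cells have dimension at least $2N$. The complex formed by the former cells can therefore have homology only in the odd degree $2N-1$, so its Euler characteristic is nonpositive. Using \eqref{eq:relation} at $t=-1$, we get
\[
 0\ge-\sum_{\{y,y'\}}(-1)^{\iota(y)+\iota(y')}
 =\frac12\Bigl(\#\cC-\Bigl(\sum_{y\in\cC}(-1)^{\iota(y)}\Bigr)^2\Bigr)=\frac{\#\cC-1}2.
\]
This contradicts $\#\cC\ge2$.
\end{proof}

For $m=3$, the right side of \eqref{eq:pair} equals $8/\pi$. This gives Corollary~\ref{cor:three}.

\subsection{Coefficients with a noncontractible maximum set}

\begin{proof}[Proof of Theorem~\ref{thm:xu}]
We use two results of \cite{X24} that hold in all dimensions, in the form given in \cite[Propositions 5.3 and 5.4]{X26}. We identify the Nehari-Pankov constraint with $S^+$.

First, under $(\mathrm H^*)$ there are constants $\epsilon>0$ and $\hat a<E_md^{1-m}<2E_H$, exponents $p_j\nearrow q$, and continuous maps $\varphi_j:\mathcal M\to S^+$ with the following properties. We have $J\circ\varphi_j\le E_H+\epsilon/2$, and the infimum of $\max J$ over all null-homotopies of $\varphi_j$ lies in $[E_H+\epsilon,\hat a]$.

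Second, consider solutions with exponents $p_j\to q$ and energies in a compact subset of $[E_H,2E_H)$. A subsequence either converges strongly to a solution of \eqref{eq:main}, or forms a single bubble at a critical point $y$ of $H$. In the latter case the profile solves $D\varphi=H(y)|\varphi|^{q-2}\varphi$ and carries the whole limiting energy.

Put $\ell=E_H+3\epsilon/4$ and choose $\ell'\in(\hat a,E_md^{1-m})$. We claim that for each $j$, the functional $J$ has a critical point of index below $2N$ with value in $[\ell,\ell']$. Otherwise the pair $(\{J<\ell'\},\{J<\ell\})$ is $m$-connected, by Lemma~\ref{lem:morse} and $2N-1\ge m$.

Open subsets of $S^+$ are absolute neighborhood retracts. Hence $\varphi_j$ extends to a map from a compact smooth neighborhood $\mathcal M'\ne\Sp^m$ of $\mathcal M$ into $\{J<\ell\}$ that is null-homotopic in $\{J<\ell'\}$. Every component of $\mathcal M'$ has nonempty boundary, so $\mathcal M'$ has the homotopy type of a complex of dimension at most $m-1$. The extension is therefore null-homotopic already in $\{J<\ell\}$. This contradicts the lower bound $E_H+\epsilon$ and proves the claim.

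Suppose that these critical points form a bubble at $y$. By Lemma~\ref{lem:n} and Proposition~\ref{prop:rigid}, its profile is a ground state. Thus $E_mH(y)^{1-m}\in[\ell,\ell']$, and $H(y)$ is a critical value in $(d,H_{\max})$. Condition $(\mathrm H^*)$ excludes this. A subsequence therefore converges to a solution of \eqref{eq:main} with energy in $[\ell,\ell']$.
\end{proof}

\end{document}
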